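# The unification type of an intermediate logic is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm determines the unification type of an intermediate logic from a finite set of its axioms. We construct a logic $\mathsf S$ with finitary unification and a computable family of finitely axiomatized sublogics of $\mathsf S$. A member of the family equals $\mathsf S$ if a fixed machine halts on the corresponding input, and has nullary unification otherwise. All these logics have the same finite frames, so neither finite frames nor splittings separate finitary from nullary unification. The logic $\mathsf S$ belongs to a class of logics with the disjunction property, defined by prescribing how the successors of a point share end points. We determine the type of every logic in this class: it is finitary if the prescription can be given by forests, and nullary otherwise.

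## 1. Introduction.

A unifier of a formula $A$ in a logic $\mathsf L$ is a substitution that turns $A$ into a theorem of $\mathsf L$. A set of unifiers of $A$ is complete if every unifier of $A$ is an instance of one of its members. The logic is *nullary* if some unifiable formula has no minimal complete set. Otherwise it is *unitary*, *finitary* or *infinitary*, according to the sizes of these sets.

Ghilardi [6] proved that intuitionistic logic $\mathsf{INT}$ is finitary and that $\mathsf{KC}$ is the least unitary intermediate logic. He gave the first nullary examples in [7]. Goudsmit and Iemhoff [9] proved that the Gabbay–de Jongh logics of bounded branching are finitary.

Dzik, Kost and Wojtylak [3, 4] set out to separate the logics with finitary or unitary unification from the nullary ones. They characterized the former among locally tabular logics. They also described, by omitted finite frames, the logics *all of whose extensions* are finitary or unitary, and concluded that this hereditary property is decidable. Outside that region they found finitary and nullary logics interleaved with no visible order.

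We show that the separation cannot be carried out effectively. The results are as follows.

1) It is undecidable whether $\mathsf{INT}+\varphi$ is finitary, and whether it is nullary. This holds even for logics of a fixed bounded branching that are known to have one of these two types (Theorem 15, Corollary 16).

2) A finitary logic and a nullary logic, both finitely axiomatizable, can have the same finite frames (Corollary 17).

3) For logics given by finitely many *patterns*, there is an exact and decidable criterion: acyclic patterns give finitary unification, and an essential cycle gives nullary unification (Theorem 7). This yields an infinite chain of logics with the disjunction property whose types alternate (Corollary 9).

For 1) we follow Chagrov's method of simulating Minsky machines on ladders; see [1, 2]. The method requires a target logic that is not a union of finitely many splittings, because containing such a union is decidable. The main work is to find a finitary target and to show that a single infinite frame makes it nullary. Our problem differs from unifiability in a fixed logic, which is undecidable for several modal logics [12, 13].

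The labelling of end points in Theorem 6 iterates a coding used in [4] for particular tabular logics. The role of forests in 3) parallels their role in homomorphism dualities [11]. We do not settle the conjecture of [4] that no intermediate logic is infinitary, and we make no claim about the decidability of being unitary.

## 2. Basic Concepts.

### 2.1. Frames and Models.

Frames are partial orders. A point $w$ *sees* $v$ if $w\le v$. We put ${\uparrow}w=\{v:w\le v\}$ and ${\uparrow^\circ}w={\uparrow}w\setminus\{w\}$. Sets ${\uparrow}w$ are *cones*, and maximal points are *end points*. The logic of a class $\mathbf F$ of frames is $\mathsf L(\mathbf F)$. For a model $M$ and a substitution $\sigma$, the model $\sigma(M)$ has the same frame, and $x$ holds in it wherever $\sigma(x)$ holds in $M$.

Let $\Sigma$ be a finite set of formulas closed under subformulas. The *type* $\operatorname{tp}(w)$ is the set of members of $\Sigma$ forced at $w$. Induction on formulas gives:

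**Lemma 1.** *The type of a point $w$ that is not an end point is determined by the valuation at $w$ and by $\bigcap_{v>w}\operatorname{tp}(v)$.*

By Zorn's lemma, every point of a canonical model sees an end point, and sees a point that is maximal among the points of its type.

### 2.2. Unifiers.

A substitution $\sigma$ is an *instance* of $\tau$, and $\tau$ is *more general* than $\sigma$, if $\sigma=_{\mathsf L}\theta\circ\tau$ for some $\theta$. Unifiers of $A$ are compared on the variables of $A$. A unifier $\tau$ is *maximal* if every unifier more general than $\tau$ is an instance of $\tau$. All members of a minimal complete set are maximal.

We use the construction from filtering unification [8]. For a fresh variable $y$, put
$$(\tau\sqcup\tau')(x)=(\neg y\land\tau(x))\lor(\neg\neg y\land\tau'(x)).$$
This substitution is more general than $\tau$ and $\tau'$. It agrees with $\tau$ at points forcing $\neg y$, and with $\tau'$ at points forcing $\neg\neg y$. A point forcing $(\tau\sqcup\tau')(x)$ forces $\neg y$ or $\neg\neg y$.

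The next lemma is Ghilardi's [6]. We recall the argument, since we need it for an arbitrary class of frames.

**Lemma 2.** *Let $\mathbf F$ be a class of finite rooted frames closed under taking cones, and let $\mathsf L=\mathsf L(\mathbf F)$. Suppose that whenever $B$ holds at all non-root points of a model over $\mathbf F$, the valuation at the root can be changed so that $B$ holds there too. Then $B$ has a unifier $\varepsilon$ such that $\sigma\circ\varepsilon=_{\mathsf L}\sigma$ for every unifier $\sigma$ of $B$.*

*Proof.* For a set $a$ of variables of $B$, let $\theta_a(x)=B\to x$ if $x\in a$, and $\theta_a(x)=B\land x$ otherwise. Passing from $M$ to $\theta_a(M)$ leaves the points forcing $B$ unchanged. Any other point receives those $x\in a$ that hold at all its successors forcing $B$.

Apply all the $\theta_a$ in order of non-increasing $|a|$. We show by induction on depth that every point $w$ eventually forces $B$. Choose a valuation $a$ for $w$ that makes $B$ true, given the final valuations of its proper successors. If such a successor first forces $B$ after step $b$, its final valuation is contained in $b$, so $a\subseteq b$. Hence after step $a$ all these successors have their final valuations. At that step $w$ receives exactly $a$, unless it already forces $B$.

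The composite $\varepsilon$ therefore unifies $B$. Also $B\vdash\varepsilon(x)\leftrightarrow x$, which gives the last assertion. ∎

### 2.3. Branching.

For $s\ge2$ put
$$G_s(x_1,\dots,x_s)=\bigwedge_{i=1}^s\Bigl(\bigl(x_i\to\bigvee_{j\ne i}x_j\bigr)\to\bigvee_{j\ne i}x_j\Bigr),\qquad \mathsf B_{s-1}=G_s\to\bigvee_{i=1}^s x_i .$$
Thus $\mathsf B_n$ is the usual axiom of branching at most $n$. A point forces *only* $x_i$ if it forces $x_i$ and no other $x_j$. A point $v$ is *critical* for $x_1,\dots,x_s$ if every point of ${\uparrow^\circ}v$ forces some $x_i$ and, for each $i$, some point of ${\uparrow^\circ}v$ forces only $x_i$. We use the same terms for formulas substituted for the $x_i$.

**Lemma 3.**

(i) *A critical point forces $G_s$ and refutes every $x_i$.*

(ii) *In a frame without infinite ascending chains, a point that forces $G_s$ and refutes every $x_i$ sees a critical point.*

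(iii) *If $v$ is critical and ${\uparrow^\circ}v={\uparrow}w_1\cup\dots\cup{\uparrow}w_r$, then for each $i$ some $w_l$ forces only $x_i$. In particular $r\ge s$.*

*Proof.* (i) The point $v$ sees a point forcing only $x_1$ and a point forcing only $x_2$, so it refutes every $x_i$. It also refutes each $x_i\to\bigvee_{j\ne i}x_j$. A proper successor that forces this implication forces some variable, and hence forces $\bigvee_{j\ne i}x_j$.

(ii) Take a maximal successor refuting all the $x_i$. By $G_s$ it refutes each $x_i\to\bigvee_{j\ne i}x_j$, so it is critical.

(iii) A point forcing only $x_i$ lies above some $w_l$. This $w_l$ forces some $x_j$, and necessarily $j=i$. ∎

## 3. Logics Given by Patterns.

### 3.1. Patterns.

A *pattern* is a nonempty list $H=(e_1,\dots,e_s)$ of nonempty finite sets, called *edges*. Their elements are *vertices*. The pattern is a *forest* if its bipartite vertex–edge incidence graph has no cycle. Let $I_s$ be the pattern of $s$ disjoint singletons.

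Points $w_1,\dots,w_s$, not necessarily distinct, *realize* $H$ if there is a map $g$ from vertices to end points such that $w_i\le g(v)$ whenever $v\in e_i$.

In this section $\mathcal P$ is a finite set of patterns containing $I_2$, and $b$ is the largest number of edges in a member of $\mathcal P$. Let $\mathbf F(\mathcal P)$ consist of the finite rooted frames in which every point $w$ other than an end point satisfies
$${\uparrow^\circ}w={\uparrow}w_1\cup\dots\cup{\uparrow}w_s\quad\text{for some }w_1,\dots,w_s\text{ realizing a member of }\mathcal P. \tag{1}$$
Write $\mathsf L(\mathcal P)$ for its logic. Unless stated otherwise, models in this section are over $\mathbf F(\mathcal P)$. The set of valuations of the end points of $M$ is $\operatorname{end}M$.

The *sum* of $M_1,\dots,M_s$ is formed by taking their disjoint union, identifying end points with equal valuations, and adding a root at which all variables are false. The identification is a p-morphism that preserves (1). This gives:

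**Lemma 4.** *Points of $M_i$ force the same formulas in the sum as in $M_i$. Let $(e_1,\dots,e_s)\in\mathcal P$, and suppose there are valuations $a_v$ with $a_v\in\operatorname{end}M_i$ whenever $v\in e_i$. Then the sum is over $\mathbf F(\mathcal P)$.*

**Corollary 5.** *$\mathsf L(\mathcal P)$ has the disjunction property and is not unitary.*

*Proof.* Since $I_2\in\mathcal P$, any two countermodels have a sum over $\mathbf F(\mathcal P)$. This gives the disjunction property. It follows that the only unifiers of $x\lor\neg x$ are $x\mapsto\top$ and $x\mapsto\bot$. ∎

### 3.2. Finitary Unification.

**Theorem 6.** *If all members of $\mathcal P$ are forests, then $\mathsf L(\mathcal P)$ has finitary unification.*

*Proof.* Fix $A(\bar x)$, and let $\Sigma$ be its set of subformulas. With every unifier $\sigma$ of $A$ we associate a formula $B$, taken from a finite list that does not depend on $\sigma$. We then apply Lemma 2 to $B$.

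*Labels.* For a model $M$ of the variables used by $\sigma$, let $t(M)$ be the type of the root of $\sigma(M)$. Note that $A\in t(M)$. For a classical valuation $a$ of those variables define
$$\ell_0(a)=0,\qquad \ell_{j+1}(a)=\Bigl(\ell_j(a),\ \bigl\{(t(M),\ell_j[\operatorname{end}M]) : a\in\operatorname{end}M\bigr\}\Bigr).$$
These labels have the following exchange property.

> (E) If $\ell_{j+1}(a)=\ell_{j+1}(a')$ and $a\in\operatorname{end}M$, then some $M'$ satisfies $a'\in\operatorname{end}M'$, $t(M')=t(M)$ and $\ell_j[\operatorname{end}M']=\ell_j[\operatorname{end}M]$.

The values of $\ell_j$ lie in a finite set $\Lambda_j$, where $\Lambda_0=\{0\}$ and $\Lambda_{j+1}=\Lambda_j\times P(P(\Sigma)\times P(\Lambda_j))$. Taking first components truncates a label to any lower level.

Put $J=b|\Sigma|$. Independently of $\sigma$, fix new variables $\bar z$ and a surjection from their classical valuations onto $\Lambda_J$. In a model of $\bar x,\bar z$, every end point then carries a label. Let $\operatorname{lab}_j(w)$ be the set of labels of the end points above $w$, truncated to level $j$. Consider the following condition on $w$:
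$$\text{for some }M,\qquad t(M)=\operatorname{tp}(w)\ \text{ and }\ \operatorname{lab}_j(w)\subseteq\ell_j[\operatorname{end}M],\quad\text{where }j=b\,|\operatorname{tp}(w)|. \tag{$*$}$$
We call such an $M$ a *witness* for $w$.

Let $\Gamma$ consist of $\Sigma$ and the formulas $\neg\alpha$, where $\alpha$ is a complete conjunction of literals in $\bar z$. Whether $(*)$ holds depends only on the set $\Delta\subseteq\Gamma$ forced at $w$. Let $B$ be the conjunction of the formulas $\bigwedge\Delta\to\bigvee(\Gamma\setminus\Delta)$ over the sets $\Delta$ that violate $(*)$. Then a model forces $B$ if and only if all its points satisfy $(*)$. In particular $B\to A\in\mathsf L(\mathcal P)$.

Extend $\sigma$ to $\sigma^+$ by sending $\bar z$ to Boolean formulas that give an end point with valuation $a$ the label $\ell_J(a)$. Then $\sigma^+$ unifies $B$: a point of $\sigma^+(M)$ is witnessed by its cone in $M$.

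*The hypothesis of Lemma 2.* Suppose that $B$ holds at all points other than the root $w$. If $w$ is an end point, give it the valuation of $\sigma^+(M)$ for any one-point $M$.

Otherwise choose $w_1,\dots,w_s$ as in (1), realizing a forest $(e_1,\dots,e_s)$ by a map $g$. Order the edges so that each meets the union of its predecessors in at most one vertex. Let $M_i$ be a witness for $w_i$, and put
$$t_i=\operatorname{tp}(w_i),\qquad t_0=t_1\cap\dots\cap t_s,\qquad j=b|t_0|.$$
Since $A\in t_0$, we have $j\ge b\ge s$. Also $\operatorname{lab}_j(w_i)\subseteq\ell_j[\operatorname{end}M_i]$ for each $i$.

For $i=1,\dots,s$ we choose a model $M_i'$ and valuations $a_v$, $v\in e_i$, such that:

- $t(M_i')=t_i$ and $\operatorname{lab}_{j-i}(w_i)\subseteq\ell_{j-i}[\operatorname{end}M_i']$;
- for $v\in e_i$, we have $a_v\in\operatorname{end}M_i'$, and $\ell_{j-i}(a_v)$ is the label of $g(v)$ at level $j-i$.

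If $e_i$ has no earlier vertex, take $M_i'=M_i$. If $v$ is its earlier vertex, then $a_v$ agrees with the label of $g(v)$ at level $j-i+1$. So does some member of $\operatorname{end}M_i$, and (E) supplies $M_i'$. In both cases the first requirement lets us choose $a_v$ for the new vertices.

By Lemma 4 the sum $M^0$ of the $M_i'$ is over $\mathbf F(\mathcal P)$. It satisfies
$$\operatorname{lab}_{j-b}(w)\subseteq\ell_{j-b}[\operatorname{end}M^0]. \tag{2}$$
We have lost $b$ levels, which is affordable only if the type decreases. So, as long as $t(M^{i-1})=t_0$ and $i\le s$, let $M^i$ be the sum of $M^{i-1}$ and the *original* witness $M_i$. Let $M$ be the last model obtained.

The types of the proper successors of the root of $\sigma(M)$ have intersection $t_0$. Thus $t(M)\subseteq t_0$. Make exactly the variables in $t(M)$ true at $w$. By Lemma 1, $\operatorname{tp}(w)=t(M)$.

If $t(M)\ne t_0$, then $b|t(M)|\le j-b$, and $M$ is a witness by (2). If $t(M)=t_0$, then $M=M^s$, so $\operatorname{end}M$ contains every $\operatorname{end}M_i$, and $M$ is a witness at level $j$. In either case $B$ now holds at $w$.

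*Conclusion.* Lemma 2 gives a unifier $\varepsilon_B$ of $B$ with $\sigma^+\circ\varepsilon_B=\sigma^+$ in $\mathsf L(\mathcal P)$. Its restriction to $\bar x$ unifies $A$ and is more general than $\sigma$. There are only finitely many possible formulas $B$, so $A$ has a finite complete set of unifiers. By Corollary 5 the type is not unitary. ∎

### 3.3. The Dichotomy.

Write $K\twoheadrightarrow H$ if there are a map $h$ on vertices and a surjection $f$ from the edges of $K$ onto those of $H$ such that $h[e]\subseteq f(e)$ for every edge $e$. Here edges are distinguished by their positions in the list. The relation is transitive. If $K\twoheadrightarrow H$, then every realization of $H$ gives a realization of $K$ with the same union of cones.

**Theorem 7.** *Suppose that for every $H\in\mathcal P$ there are $K\in\mathcal P$ and a forest $F$ with $K\twoheadrightarrow F\twoheadrightarrow H$. Then $\mathsf L(\mathcal P)$ is finitary. Otherwise $\mathsf L(\mathcal P)$ is nullary.*

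The condition is decidable, since $F$ can be shrunk to the image of $K$.

*Proof.* If the condition holds, replacing each $H\neq I_2$ by its forest $F$ does not change $\mathbf F(\mathcal P)$. So Theorem 6 applies.

Suppose that it fails for $H=(e_1,\dots,e_s)$. Then $s\ge2$. Add a new private vertex to each edge, and call the result $H^+$. Since $H^+\twoheadrightarrow H$, the condition fails for $H^+$ too. We show that $\mathsf B_{s-1}$ has no minimal complete set of unifiers.

A *cover* is a finite hypergraph $Z$ with a map $\pi$ to the vertices of $H^+$, in which each edge has a *sort* $i\le s$ and is mapped bijectively onto the $i$-th edge of $H^+$. It is *sparse* if every set of at most $b$ edges forms a forest. Take a variable $u_v$ for each vertex of $Z$, and put
$$\beta_v=u_v\land\bigwedge_{v'\ne v}\neg u_{v'},\qquad \gamma_e=\neg\neg\bigvee_{v\in e}\beta_v,\qquad \zeta_Z(x_i)=\bigvee_{e\text{ of sort }i}\gamma_e .$$

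*(a) If $Z$ is sparse, then $\zeta_Z$ unifies $\mathsf B_{s-1}$.* Otherwise some model has a point critical for the $\zeta_Z(x_i)$. Apply (1) to this point, obtaining $w_1,\dots,w_r$ that realize some $K\in\mathcal P$ by a map $g$. Each $w_l$ forces some $\gamma_{e(l)}$. The distinct edges $e(l)$ form a forest $F$. Sending a vertex $v$ of $K$ to the vertex $v'$ with $g(v)\Vdash\beta_{v'}$ shows $K\twoheadrightarrow F$. By Lemma 3(iii) all sorts occur in $F$, so $F\twoheadrightarrow H^+$. This is a contradiction.

Let $Z_0$ be the disjoint union of one copy of each cover that is a forest with at most $b$ edges. Let $\tau$ be any unifier more general than $\zeta_{Z_0}$. It suffices to show that $\tau$ is not maximal.

*(b) If $Z$ is sparse, then $\sigma=\tau\sqcup\zeta_Z$ is a unifier.* Otherwise take a point $w$ critical for the $\sigma(x_i)$, with $w_1,\dots,w_r$ as in (1). Each $w_l$ forces $\neg y$ or $\neg\neg y$. Let $Y$ be the union of the cones of the second kind. It is disjoint from the other cones.

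Each $w_l\in Y$ forces some $\gamma_{e(l)}$, and these edges form a forest $F$. On $Y$, the formula $\zeta_F(x_i)$ implies $\zeta_Z(x_i)$, and each $w_l\in Y$ forces some $\zeta_F(x_i)$. Substituting $\bot$ for the variables outside a copy of $F$ shows that $\zeta_F$ is an instance of $\zeta_{Z_0}$. Hence $\zeta_F=\theta\circ\tau$ in $\mathsf L(\mathcal P)$ for some $\theta$.

Apply $\theta$ to the model on $Y$, keep the other cones, and make all variables false at $w$. Now each $w_l$ forces some $\tau(x_i)$, and it forces $\tau(x_i)$ only if it previously forced $\sigma(x_i)$. By Lemma 3(iii), $w$ is critical for the $\tau(x_i)$. This is impossible, since $\tau$ is a unifier.

*(c) For some sparse $Z$, the substitution $\zeta_Z$ is not an instance of $\tau$.* We use the sparse incomparability lemma [5]: for every finite relational structure $X$ and all $b,c$, there is a finite structure $Z$ of girth greater than $b$, with a homomorphism to $X$, such that any structure with at most $c$ elements that receives a homomorphism from $Z$ also receives one from $X$.

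Let $\tau$ use $k$ variables, and let $V$ be the vertex set of $H^+$. Regard $H^+$ as a structure with $s$ relations, the $i$-th consisting of one tuple that lists the $i$-th edge. The lemma, with $c=|V|\cdot2^k$, gives a sparse cover $Z$.

Suppose $\zeta_Z=\theta\circ\tau$. Let $\chi(v)$ be the valuation obtained by applying $\theta$ to the one-point model in which just $u_v$ is true. Apply the lemma to the image of $Z$ under $v\mapsto(\pi(v),\chi(v))$. We obtain valuations $a_v$, $v\in V$, and for each $i$ an edge $\hat e_i$ of sort $i$, such that $\chi(v)=a_{\pi(v)}$ for all $v\in\hat e_i$.

By repeated binary sums, build a model $M_i$ whose end points are the one-point models just described, for $v\in\hat e_i$. Its root forces $\zeta_Z(x_i)$. Because of the private vertex, it forces no other $\zeta_Z(x_j)$. By Lemma 4, applied to $H$, the sum of the $\theta(M_i)$ is over $\mathbf F(\mathcal P)$. Its root is critical for the $\tau(x_i)$, a contradiction.

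By (b) and (c), $\tau$ is not maximal. ∎

### 3.4. The Logics $\mathsf S_n$.

For $n\ge3$, let $\mathcal P_n$ consist of $I_2$, $I_{n-1}$ and the *star* $(\{0\},\dots,\{0\})$ with $n$ edges. In a frame of $\mathbf F(\mathcal P_n)$, a point has at most $n$ immediate successors, and if it has $n$ of them, they see a common end point. Put
$$\mathsf{St}_n=\bigl(G_n\land\neg(x_1\land\dots\land x_n)\bigr)\to x_1\lor\dots\lor x_n,\qquad \mathsf S_n=\mathsf{INT}+\mathsf B_n+\mathsf{St}_n .$$

**Theorem 8.** *$\mathsf S_n=\mathsf L(\mathcal P_n)$. Hence $\mathsf S_n$ has finitary unification.*

*Proof.* By Lemma 3, $\mathsf B_n$ is valid in $\mathbf F(\mathcal P_n)$. At a point critical for $x_1,\dots,x_n$, condition (1) must use the star, whose common end point forces all the $x_i$. So $\mathsf{St}_n$ is valid too.

For the converse, let $\Sigma$ be finite and closed under subformulas. Assume that it contains $\neg\alpha$ for every complete conjunction $\alpha$ of literals in its variables. We show, by downward induction on $|t|$, that each type $t$ of the canonical model of $\mathsf S_n$ is the type of the root of a model over $\mathbf F(\mathcal P_n)$.

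Take a point $w$ maximal among those of type $t$. If it is an end point, a one-point model suffices. Otherwise let $t_1,\dots,t_s$ be the inclusion-minimal types in ${\uparrow^\circ}w$. They properly contain $t$, so they have models $M_1,\dots,M_s$. Put $\varphi_i=\bigwedge t_i$.

If $s>n$, then $w$ is critical for $\varphi_1,\dots,\varphi_n,\bigvee_{i>n}\varphi_i$, contrary to $\mathsf B_n$. If $s=n$, then $w$ is critical for $\varphi_1,\dots,\varphi_n$. By $\mathsf{St}_n$ it sees an end point forcing all the $\varphi_i$. If $\alpha$ describes that end point, then $\neg\alpha$ belongs to no $t_i$, so every $M_i$ has an end point satisfying $\alpha$.

Thus, for $s=n$ as well as for $s<n$, the sum of the $M_i$ is over $\mathbf F(\mathcal P_n)$. Give its root the valuation of $w$. By Lemma 1 the root has type $t$. The last assertion follows from Theorem 6. ∎

**Corollary 9.** *There is an infinite descending chain of intermediate logics with the disjunction property and the finite model property whose types alternate between finitary and nullary.*

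*Proof.* Let $\partial_n$ have the edges $\{1,\dots,n\}\setminus\{i\}$ for $i\le n$, and let $\mathcal P_n'=\{I_2,I_{n-1},\partial_n\}$. Then $\mathsf S_n\supseteq\mathsf L(\mathcal P_n')\supseteq\mathsf S_{n+1}$.

Suppose $K\twoheadrightarrow F\twoheadrightarrow\partial_n$ with $K\in\mathcal P'_n$. Counting edges gives $K=\partial_n$. So $F$ has $n$ edges, any $n-1$ of them share a vertex, and no vertex lies in all of them. Three of the shared vertices then lie on a cycle. By Theorem 7, $\mathsf L(\mathcal P_n')$ is nullary. ∎

## 4. Nullary Logics below $\mathsf S_n$.

We need a criterion for nullary unification that does not assume the finite model property. Let $n\ge5$, and put
$$\mathsf{Top}_n=\mathsf{St}_n\lor\neg(\neg x_1\land x_0)\lor\neg(\neg x_1\land\neg x_0).$$
An *$n$-simplex frame* is a possibly infinite frame with root $r$ such that:

- its end points are $a_1,\dots,a_n$, and every point sees one of them;
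- ${\uparrow^\circ}r={\uparrow}w_1\cup\dots\cup{\uparrow}w_n$, where $w_i$ sees $a_j$ if and only if $j\ne i$;
- all proper successors of $w_2$ and of $w_3$ are end points.

**Theorem 10.** *If $\mathsf L$ contains $\mathsf{Top}_n$ and is valid in some $n$-simplex frame, then $\mathsf L$ has nullary unification.*

*Proof.* Consider the formula
$$A=\Bigl(G_n(\neg p_1,\dots,\neg p_n)\land\neg\bigwedge_j\neg p_j\Bigr)\to\Bigl(\bigl(z_2\to\bigvee_{j\ne2}\neg p_j\bigr)\lor\bigl(z_3\to\bigvee_{j\ne3}\neg p_j\bigr)\Bigr).$$
If $\sigma(A)\notin\mathsf L$, some point $u$ of the canonical model forces its antecedent and refutes its consequent. There are then $u_2,u_3\ge u$ such that:

(i) every end point above $u$ forces some $\sigma(p_j)$;

(ii) for $i=2,3$, the point $u_i$ forces $\sigma(z_i)$ and, for each $j\ne i$, sees an end point forcing $\sigma(p_j)$;

(iii) for each $j$, exactly one end point above $u$ forces $\sigma(p_j)$.

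Only the uniqueness in (iii) needs an argument. The point $u$ refutes the instance of $\mathsf{St}_n$ given by the formulas $\neg\sigma(p_j)$, taken in any order. By $\mathsf{Top}_n$, two end points above $u$ that force the same $\sigma(p_j)$ agree on every formula substituted for $x_0$. So they are equal.

*Step 1. If $\tau$ and $\tau'$ unify $A$, so does $\sigma=\tau\sqcup\tau'$.* Otherwise take $u,u_2,u_3$ as above. Each $u_i$ forces $\neg y$ or $\neg\neg y$. Both see the end point forcing $\sigma(p_1)$, so they force the same alternative. Every end point above $u$ lies above $u_2$ or $u_3$, so $u$ forces that alternative too. Then $u$ refutes $\tau(A)$ or $\tau'(A)$, which is impossible.

*Step 2. A sequence of unifiers.* For $N\ge2$ take new variables $v_1,\dots,v_N$, and put
$$\beta_s=v_s\land\bigwedge_{t\ne s}\neg v_t,\qquad \gamma_{s,t}=\neg(p_4\land\neg\beta_s)\land\neg(p_5\land\neg\beta_t),$$
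$$\zeta_N(p_j)=p_j,\qquad \zeta_N(z_2)=\bigvee_{s<t}\gamma_{s,t},\qquad \zeta_N(z_3)=\bigvee_{s>t}\gamma_{s,t}.$$
Suppose $\zeta_N(A)\notin\mathsf L$. Then $u_2$ forces some $\gamma_{s,t}$ with $s<t$, and $u_3$ forces some $\gamma_{s',t'}$ with $s'>t'$. They see the same end point for $p_4$ and the same end point for $p_5$. Hence $s=s'$ and $t=t'$, a contradiction. So $\zeta_N$ unifies $A$.

*Step 3. If a unifier $\tau$ uses $k$ variables and $N>4^k$, then $\zeta_N$ is not an instance of $\tau$.* Suppose $\zeta_N=_{\mathsf L}\theta\circ\tau$. For $j=4,5$, let $\chi_j(s)$ be the valuation of the $k$ variables obtained by applying $\theta$ to the one-point model in which just $p_j$ and $v_s$ are true. There are $s<t$ with $\chi_4(s)=\chi_4(t)$ and $\chi_5(s)=\chi_5(t)$.

Define models $M_2$ on ${\uparrow}w_2$ and $M_3$ on ${\uparrow}w_3$, using the simplex frame. In both, $p_j$ holds at $a_j$. In $M_2$, also $v_s$ holds at $a_4$ and $v_t$ at $a_5$. In $M_3$, instead $v_t$ holds at $a_4$ and $v_s$ at $a_5$. Nothing else is true. Then $M_i$ forces $\zeta_N(z_i)$.

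The models $\theta(M_2)$ and $\theta(M_3)$ agree on their common points. Together they define a valuation on the upset ${\uparrow}w_2\cup{\uparrow}w_3$, which contains all the end points. Make all variables false elsewhere.

Now $a_j$ forces $\tau(p_i)$ exactly when $i=j$. So $r$ is critical for the $\neg\tau(p_i)$, and it forces the antecedent of $\tau(A)$. For $i=2,3$, the point $w_i$ forces $\tau(z_i)$ and sees every $a_j$ with $j\ne i$. Hence $r$ refutes $\tau(A)$, a contradiction.

Thus for every unifier $\tau$ and all large $N$, the unifier $\tau\sqcup\zeta_N$ is strictly more general than $\tau$. So $A$ is unifiable and has no maximal unifier. ∎

## 5. Undecidability.

Fix a two-counter machine for which the set of halting inputs $(c_0,d_0)\in\mathbb N^2$ is undecidable [10]. Let $Q$ be its set of states, with initial state $q_0$ and halting state $q_h$. Each $q\ne q_h$ has one instruction, which concerns one of the counters and has one of two forms:

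- add 1 and go to $q'$;
- if the counter is 0, go to $q'$; otherwise subtract 1 and go to $q''$.

Put $n=|Q|+10$, $\mathsf S=\mathsf S_n$ and $\mathsf{St}=\mathsf{St}_n$.

### 5.1. The Frame of a Computation.

For an input $(c_0,d_0)$ we build a frame $\mathfrak E$, starting from end points $a_1,\dots,a_n$. To place a new point *under* some given points means to make the union of their cones its set of proper successors.

**Markers.** For $2\le j\le n-2$, place $m_j$ under $a_2,\dots,a_{j+1}$. These $|Q|+7$ points are pairwise incomparable. Give them the names
$$q\ \ (q\in Q),\qquad *,\qquad \rho_0,\ \rho_1,\ \mu,\qquad \rho_0',\ \rho_1',\ \mu'.$$

**Ladders.** Place $\rho_2$ under $\rho_0,\mu$. For $k\ge0$, place $\rho_{k+3}$ under $\rho_k,\rho_{k+1}$. Put $R=\{\rho_k:k\ge0\}$. By induction,
$$\rho_k\text{ sees }\rho_j\iff j=k\ \text{ or }\ j\le k-2. \tag{3}$$
Build a second ladder from the primed markers in the same way.

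**Configurations.** For every configuration $(q,c,d)$ reached from $(q_0,c_0,d_0)$, place $e(q,c,d)$ under $q,\rho_{c+5},\rho_{c+6},\rho'_{d+5},\rho'_{d+6}$. It sees $\rho_j$ exactly when $j\le c+6$, and $\rho'_j$ exactly when $j\le d+6$.

**The remaining points.** Enumerate all markers, ladder points and configuration points as $g_0,g_1,\dots$. Put $h_0=*$, place $h_{t+1}$ under $h_t,g_t$, and place $h_\omega$ under all the $h_t$. Place $w_1$ under $h_\omega,a_n$. For $i\ge2$, place $w_i$ under all $a_j$ with $j\ne i$. Finally, place $r$ under $w_1,\dots,w_n$.

Then $\mathfrak E$ is an $n$-simplex frame without infinite ascending chains.

**Lemma 11.** *$\mathsf B_n$ and $\mathsf{Top}_n$ are valid in $\mathfrak E$. If a valuation refutes $\mathsf{St}$ at a point of $\mathfrak E$, then that point is $r$, and for some permutation $\pi$ each $a_i$ refutes $x_{\pi(i)}$ and forces the other members of $x_1,\dots,x_n$.*

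*Proof.* The point $h_\omega$ is never critical. Indeed, points forcing only $x_1$ and only $x_2$ would lie above a single $h_t$, which would then force no $x_i$. For every point other than $h_\omega$ and $r$, the proper successors form a union of fewer than $n$ cones. By Lemma 3, $\mathsf B_n$ is valid, and $r$ is the only point that can be critical for $n$ formulas.

So a point refuting $\mathsf{St}$ is $r$. Moreover $r$ is then critical and forces $\neg\bigwedge_i x_i$. By Lemma 3(iii), each $w_i$ forces only $x_{\pi(i)}$, for a permutation $\pi$. Hence $a_i$ forces $x_{\pi(j)}$ for all $j\ne i$, and must refute $x_{\pi(i)}$. In particular exactly one end point refutes $x_1$, which gives $\mathsf{Top}_n$. ∎

### 5.2. Formulas Describing the Frame.

Put
$$W_j=\bigvee_{I\subseteq\{1,\dots,n\},\ |I|=n-j}\ \bigwedge_{i\in I}\neg\neg x_i,\qquad \Phi_{m_j}=W_j\to W_{j-1},$$
$$\Omega=\Phi_*\land\bigwedge_{q\in Q}\Phi_q,\qquad O=\Phi_{\rho_0}\land\Phi_{\rho_1}.$$
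A *ladder sequence* is a sequence of formulas $X=(X_0,X_1,\dots)$ with
$$X_{j+3}=(\Omega\land X_{j+2})\to(X_{j+1}\lor X_j\lor O).$$
Its shift $(X_c,X_{c+1},\dots)$ is denoted by $X^c$. The recurrence gives
$$X_i\to X_j\in\mathsf{INT}\qquad(i\ge1,\ j\ge i+2). \tag{4}$$

Let $N$ be the ladder sequence beginning with $\Phi_{\rho_0}$, $\Phi_{\rho_1}$, $\Omega\to(\Phi_\mu\lor O)$. Let $U$ be the one beginning with three new variables. Substituting $N_c,N_{c+1},N_{c+2}$ for these variables turns $U$ into $N^c$. Define $N'$ and $U'$ in the same way, with the primed markers and three further variables.

In the rest of this subsection, fix a valuation on $\mathfrak E$ that refutes $\mathsf{St}$. A formula *defines* a point $v$ if it is refuted exactly at the points that see $v$.

By Lemma 11, $W_j$ holds exactly at the points that see at most $j$ end points. The sets of end points above the markers are nested. It follows from the construction that, for $2\le j\le n-2$, every point seeing exactly $j$ end points sees $m_j$. Hence $\Phi_m$ defines $m$ for every marker $m$.

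Consequently $R$ is the set of points that force $\Omega$ and refute $O$. For $j\ge3$, a point therefore refutes $X_j$ if and only if it sees a point of $R$ refuting $X_j$.

**Lemma 12.**

(i) *$N_k$ defines $\rho_k$ for every $k$.*

(ii) *If $r$ refutes $U_5$ and $U_6$, there is an integer $k\ge-3$ such that $U_j$ defines $\rho_{k+j}$ for all $j\ge3$.*

*The same holds for the second ladder.*

*Proof.* By (3), $\rho_{k+3}$ is the only point of $R$ that sees $\rho_k$ and $\rho_{k+1}$ but not $\rho_{k+2}$. So if three consecutive terms of a ladder sequence define $\rho_k,\rho_{k+1},\rho_{k+2}$, the next term defines $\rho_{k+3}$. Since $N_0,N_1,N_2$ define $\rho_0,\rho_1,\rho_2$, this proves (i).

For (ii), let $V_j$ be the set of points of $R$ forcing $U_j$. In the Heyting algebra of upsets of $R$,
$$V_{j+3}=V_{j+2}\to(V_{j+1}\cup V_j).$$
By the assumption and (4), none of $V_3,V_4,V_5,V_6$ equals $R$.

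Let $i\in\{3,4,5\}$. If $V_i\subseteq V_{i-1}$, then $V_{i+1}=R$. If $V_{i-1}\subseteq V_i$, then $V_i=R$. So $V_{i-1}$ and $V_i$ are incomparable. Choose $\rho_t\in V_i\setminus V_{i-1}$. Every point of $V_{i-1}\setminus V_i$ is incomparable with $\rho_t$, so it is $\rho_{t-1}$ or $\rho_{t+1}$. These two points are comparable.

The recurrence shows that $R\setminus V_i$ is the downset generated by $V_{i-1}\setminus V_i$. It is therefore generated by one point $\rho_{k_i}$, which $U_i$ defines.

Incomparability gives $|k_4-k_3|=|k_5-k_4|=1$. The inclusion $V_3\subseteq V_5$ gives $k_5\ge k_3$. Equality would give $V_5=V_3$ and hence $V_6=R$. So $k_4=k_3+1$ and $k_5=k_3+2$, and the first paragraph of the proof applies. ∎

For a state $q$ and sequences $X,X'$, put
$$C_q(X,X')=(\Phi_*\land X_7\land X_7')\to(\Phi_q\lor X_5\lor X_6\lor X_5'\lor X_6').$$

**Lemma 13.** *Let $X$ be a shift of $N$, or $U$, or $U^1$. Let $X'$ be chosen likewise for the second ladder.*

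(i) *A point that forces the antecedent and refutes the consequent of $C_q(X,X')$ is a configuration point $e(q,c,d)$. Moreover, $X_j$ defines $\rho_{c+j}$ and $X'_j$ defines $\rho'_{d+j}$ for all $j\ge3$.*

(ii) *If $e(q,c,d)\in\mathfrak E$, and $X_j,X'_j$ define $\rho_{c+j},\rho'_{d+j}$ for $j=5,6,7$, then $r$ refutes $C_q(X,X')$.*

*Proof.* (i) The point sees the marker $q$ and a ladder point, but not $*$. So it is some $e(q,c,d)$. By Lemma 12, there is $k$ such that $X_j$ defines $\rho_{k+j}$ for all $j\ge3$. For $X=U^1$ we use here that $U_5\to U_7\in\mathsf{INT}$. The point sees $\rho_{k+6}$ and not $\rho_{k+7}$, so $k=c$. The second ladder is treated in the same way.

(ii) The point $e(q,c,d)$ forces the antecedent and refutes the consequent. ∎

### 5.3. The Calculi.

Write $C[q,c,d]=C_q(N^c,(N')^d)$. Let $\mathsf L_{c_0,d_0}$ be $\mathsf{INT}$ extended by the following finite list of axioms.

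**(A1)** $\mathsf B_n$ and $\mathsf{Top}_n$.

**(A2)** $(N_5\lor N_6)\to\mathsf{St}$ and $(U_6\lor U_7)\to(U_5\lor U_6\lor\mathsf{St})$.

**(A3)** $C[q_0,c_0,d_0]\to\mathsf{St}$.

**(A4)** If the instruction of $q$ adds 1 to the first counter,
$$C_{q'}(U^1,U')\to\bigl(C_q(U,U')\lor\mathsf{St}\bigr).$$
If it tests the first counter,
$$C_{q'}(N,U')\to\bigl(C_q(N,U')\lor\mathsf{St}\bigr),\qquad C_{q''}(U,U')\to\bigl(C_q^+\lor\mathsf{St}\bigr).$$
Here $C_q^+$ is $C_q(U^1,U')$ with $N_7$ added as a disjunct of its consequent. Instructions for the second counter give the symmetric axioms.

**(A5)** $C_{q_h}(U,U')\lor\mathsf{St}$.

Every axiom other than $\mathsf B_n$ follows from $\mathsf{St}$. Hence $\mathsf L_{c_0,d_0}\subseteq\mathsf S$.

**Lemma 14.** *If the machine does not halt on $(c_0,d_0)$, then $\mathsf L_{c_0,d_0}$ is valid in $\mathfrak E$.*

*Proof.* Lemma 11 gives (A1). For the other axioms it suffices, by the same lemma, to consider the point $r$ under a valuation refuting $\mathsf{St}$. For an implication we must show that if $r$ refutes the consequent, it also refutes the antecedent.

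Axioms (A2) follow from Lemma 12, and (A3) from Lemma 13(ii). Axiom (A5) follows from Lemma 13(i), since $\mathfrak E$ has no configuration point with state $q_h$.

In (A4), Lemma 13(i) gives a reachable configuration $(q,c,d)$ and identifies the ladder points defined by the sequences in the axiom.

- For addition, $e(q',c+1,d)$ belongs to $\mathfrak E$.
- For the first testing axiom, $c=0$, so $e(q',0,d)$ belongs to $\mathfrak E$.
- For the second testing axiom, the configuration point also refutes $N_7$. So it sees $\rho_7$, and $c\ge1$. Then $e(q'',c-1,d)$ belongs to $\mathfrak E$, and $U_j$ defines $\rho_{c-1+j}$ for $j\ge4$.

In each case $r$ refutes the antecedent by Lemma 13(ii). ∎

**Theorem 15.** *Let $\mathsf L=\mathsf L_{c_0,d_0}$.*

(i) *If the machine halts on $(c_0,d_0)$, then $\mathsf L=\mathsf S$, and $\mathsf L$ has finitary unification.*

(ii) *If it does not halt, then $\mathsf L$ has nullary unification.*

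(iii) *In both cases $\mathsf L$ and $\mathsf S$ have the same finite frames.*

*Proof.* (i) Let $\kappa_0,\dots,\kappa_T$ be the configurations of the halting computation. Substituting shifts of $N,N'$ for $U,U'$ in (A4) gives
$$C[\kappa_{t+1}]\to(C[\kappa_t]\lor\mathsf{St})\in\mathsf L\qquad(t<T).$$
For a subtraction from $c\ge1$, substitute $N^{c-1}$ for $U$. The extra disjunct can then be dropped, because $N_7\to(N_{c+5}\lor N_{c+6})\in\mathsf{INT}$. This is trivial for $c=1,2$ and follows from (4) for $c\ge3$.

By (A5), $C[\kappa_T]\lor\mathsf{St}\in\mathsf L$. Backward induction gives $C[\kappa_0]\lor\mathsf{St}\in\mathsf L$, and (A3) gives $\mathsf{St}\in\mathsf L$. So $\mathsf L=\mathsf S$, which is finitary by Theorem 8.

(ii) Apply Lemma 14 and Theorem 10.

(iii) By (A2) and induction, $(N_k\lor N_{k+1})\to\mathsf{St}\in\mathsf L$ for all $k\ge5$.

In an arbitrary model, suppose that $v$ forces the antecedent and refutes the consequent of $N_k$, where $k\ge5$. Then $v$ refutes $N_{k-2}$ and $N_{k-3}$. So some $v'\ge v$ forces the antecedent and refutes the consequent of $N_{k-2}$. Since $v'$ forces $N_{k-3}$, we have $v'>v$. Iterating shows that in any given finite frame $N_k$ is valid for all large $k$.

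Hence every finite frame of $\mathsf L$ validates $\mathsf{St}$, and so validates $\mathsf S$. The converse holds because $\mathsf L\subseteq\mathsf S$. ∎

The axioms of $\mathsf L_{c_0,d_0}$ are computed from the input and use a fixed set of variables. Taking their conjunction, we obtain the main result.

**Corollary 16.** *No recursive set of formulas contains every $\varphi$ for which $\mathsf{INT}+\varphi$ is finitary and no $\varphi$ for which it is nullary. In particular, having finitary unification, having finitary or unitary unification, and having nullary unification are undecidable properties of finitely axiomatized intermediate logics. The last property is not recursively enumerable. All this remains true for extensions of one fixed logic $\mathsf{INT}+\mathsf B_n$ by axioms in a fixed number of variables.*

**Corollary 17.** *There are finitely axiomatizable intermediate logics $\mathsf L\subsetneq\mathsf S$ with the same finite frames such that $\mathsf S$ is finitary and $\mathsf L$ is nullary. They lie on the same side of every splitting, and $\mathsf S$ is not a union splitting.*

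*Proof.* Take a non-halting input in Theorem 15. Every splitting of the lattice of intermediate logics is given by a finite rooted frame, and a logic contains the Jankov formula of that frame exactly when it omits the frame [2]. So $\mathsf L$ and $\mathsf S$ contain the same Jankov formulas, although $\mathsf L\ne\mathsf S$. ∎

Thus the description of hereditary finitary unification by omitted finite frames in [4], and the resulting decision procedure, have no counterpart for finitary unification itself.
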